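\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\gL}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gt}{\theta}
\newcommand{\vep}{\varepsilon}
\newcommand{\bk}{\backslash}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
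\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Lattice Point Count by Conservation of Energy]
{The Hyperbolic Lattice Point Count by Conservation of Energy, with Applications to Sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11N32, 30F35; Secondary: 11F72, 11N36}
\keywords{Affine Linear Sieve, Fuchsian Groups, Lattice Point Count, Wave Equation}

\begin{abstract}
We give a short proof of Kontorovich's theorem on the size of the orbit $(0,1)\G$ and on the almost-prime values of $c^2+d^2$ along it. Here $\G\subset\SL_2(\Z)$ is non-elementary and finitely generated, with a cusp at infinity. The smoothed counting function solves a wave equation term by term, and a single energy estimate controls every error, uniformly in the level. The argument also lowers the number of prime factors, from $R>4/(\gd-\gt)$ to $R+1>(3-2\gt)/(\gd-\gt)$ for integers $R$, where $\gd$ is the dimension of the limit set and $\gt$ is the spectral gap. For $\gd>149/150$ this gives $R=8$ in place of $R=25$. The upper bound for almost-primes in the original statement is false as printed; we disprove it and prove its correct forms.
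\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The affine linear sieve of Bourgain, Gamburd and Sarnak \cite{BGS06,BGS10} finds integers with a bounded number of prime factors among the values of a polynomial on a group orbit, even when the orbit is thin. To get a good explicit bound, one counts the orbit in archimedean balls, with errors that are uniform over congruence subgroups. Kontorovich \cite{Kon09} did this for sums of two squares. Our aim is to prove his theorem with as little machinery as we can.

Let $\G\subset\SL_2(\Z)$ be non-elementary and finitely generated, and suppose that $\G_\infty:=\G\cap\mat1\Z01$ is nontrivial. The Hausdorff dimension $\gd$ of the limit set then lies in $(1/2,1]$, by \cite{Bea68,Pat76}. Let $\gt\in[1/2,\gd)$ be a spectral gap for $\G$ (Definition \ref{def:gap}). Put
\[
f(c,d):=c^2+d^2,\qquad \Or:=(0,1)\G,\qquad \Or(T):=\{v\in\Or: f(v)<T\}.
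\]
Write $\Or(T,R)$ for the set of $v\in\Or(T)$ such that $f(v)$ has at most $R$ prime factors, counted with multiplicity. Write $S(T,\beta)$ for the number of $v\in\Or(T)$ such that $f(v)$ has no prime factor less than $T^\beta$.

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold as $T\to\infty$.
\begin{enumerate}
\item For some $c_0>0$ and $\eta>0$,
\[
|\Or(T)|=c_0T^\gd+O(T^{\gd-\eta}).
\]
\item For fixed $0<\beta<(\gd-\gt)/(3-2\gt)$,
\begin{equation}\label{eq:sifted}
S(T,\beta)\asymp T^\gd/\log T.
\end{equation}
Consequently $|\Or(T,1)|\ll T^\gd/\log T$, and
\begin{equation}\label{eq:lower}
|\Or(T,R)|\gg T^\gd/\log T
\end{equation}
whenever $\lfloor R\rfloor+1>(3-2\gt)/(\gd-\gt)$. In particular, \eqref{eq:lower} holds for every $R>4/(\gd-\gt)$.
\end{enumerate}
\end{theorem}

The gaps of Gamburd \cite{Gam02} and Kim--Sarnak \cite{KS03} give the following values, which replace $25$, $11$ and $9$ in \cite[Corollary 1.4]{Kon09}.

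\begin{corollary}\label{cor:R}
The bound \eqref{eq:lower} holds with
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $R=8$ if $\gd>53/54$ (take $\gt=5/6$);
\item $R=4$ if $\G$ is a congruence subgroup of $\SL_2(\Z)$ (take $\gt=39/64$);
\item $R=4$ if $\gd-\gt>2/5$.
\end{enumerate}
\end{corollary}

One assertion of \cite[Theorem 1.3]{Kon09} is missing from Theorem \ref{thm:main}. There \eqref{eq:lower} is printed with $\asymp$ in place of $\gg$, although the two-sided estimate obtained in \cite[Appendix A]{Kon09} concerns a sifted sum, as in \eqref{eq:sifted}. The printed upper bound fails for every $\G$ and every $R$ in the stated range. It becomes true on inserting a power of $\log\log T$.

\begin{theorem}\label{thm:loglog}
For fixed $R>4/(\gd-\gt)$, as $T\to\infty$,
\[
\frac{T^\gd\log\log T}{\log T}\ \ll\ |\Or(T,R)|\ \ll\ \frac{T^\gd(\log\log T)^{R-1}}{\log T}.
\]
\end{theorem}

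The proof in \cite{Kon09} rests on a ``Main Identity,'' which expresses the counting function at height $T$ through its values at two bounded heights. That identity is established by variation of parameters, a study of almost-eigenfunctions, and differentiation of spectral measures. Its later extensions \cite{KL22,Lut22} go through the same steps. A second route \cite{KO12,MO15}, which needs no cusp, passes through representation theory and the effective equidistribution of horocycles.

We use neither. If the cutoff is smooth, the chain rule shows that the counting function $F$ satisfies
\[
F''-F'+\Delta F=0
\]
in the variable $t=\log T$. At level $q$ and time $T=q$, the series defining $F$ has at most one nonzero term at each point, so its energy can be estimated by inspection. Energy is conserved, and this bounds $F$, modulo low eigenfunctions, at all later times. Starting the clock at $T=q$ also gains a factor $q^{1/2-\gt}$ in the error terms.

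For the sieve we compare the count at level $q$ directly with the count at level one. Hence no secondary main terms are computed, and the ramified primes need no separate treatment. The substantial results we quote are the description of the spectrum below $1/4$ (Theorem \ref{thm:spec}) and the linear sieve (Theorem \ref{thm:sieve}). Both are background material in \cite{Kon09} as well. We quote no orbit counting, mixing or equidistribution theorem.

\begin{remark}
Several ingredients are borrowed. The overall plan, the idea of propagating the count from small $T$, and the averaging over a small disc come from \cite{Kon09}; the Main Identity can be viewed as a solution formula for the differential equation above. The automorphic wave equation, its energy form, and its solutions issuing from a cusp belong to the scattering theory of Lax and Phillips \cite{LP76}, who used waves to count lattice points in \cite{LP82}. A wave equation argument also appears in recent work of Edwards \cite{Edw26} on circle packings. Sorting the orbit by the projective line modulo $q$ is an observation of Hong and Kontorovich \cite{HK15}, and by itself accounts for a factor of two in $R$. We remove the bad primes by passing to a subgroup, as in \cite[\S3.1]{BK15}.
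\end{remark}

\begin{remark}
We have not optimized $R$ or $\eta$. For $\gd$ near $1$, a weighted sieve gives $R=7$ in \cite{HK15}, and bilinear methods give $R=4$ in \cite{BK15} for groups without parabolic elements. The methods of \cite{Kon09,KL22} permit a larger $\eta$ than the one found in \S\ref{sec:part1}.
\end{remark}

In \S\ref{sec:back} we fix notation and state the quoted results. The energy estimate is proved in \S\ref{sec:energy} and converted into counting statements in \S\ref{sec:prelim}. The Main Theorem follows in \S\ref{sec:proof}. Appendix \ref{app}, which the rest of the paper does not use, contains the proof of Theorem \ref{thm:loglog}. Implied constants may depend on $\G$ and on fixed parameters such as $\gt$, $\beta$ and $R$, but never on $q$, $T$ or $\vep$.

\section{Background Material}\label{sec:back}

\subsection{Strong Approximation}

In the presence of a cusp, this takes only a matrix computation. Write $n_x:=\mat1x01$. Choose $n_h\in\G$ with $h\ge1$, and $\g_1=\mat{a_1}{b_1}{c_1}{d_1}\in\G$ with $c_1\ne0$. Let $\B$ be a square-free integer divisible by every prime factor of $6hc_1$, and set
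\[
\G(q):=\{\g\in\G:\g\equiv I\bmod q\},\qquad \gL:=\G(\B).
\]
The group $\gL$ is normal and of finite index in $\G$. It is torsion-free, since its traces are $\equiv2\bmod 6$; in particular $-I\notin\gL$. Let $n_\ell$, with $\ell\ge1$, generate $\gL_\infty:=\gL\cap\G_\infty$.

\begin{lemma}\label{lem:onto}
If $(q,\B)=1$, then $\gL$ maps onto $\SL_2(\Z/q\Z)$.
\end{lemma}

\begin{proof}
The group $\gL$ contains $n_{h\B}$ and $\g_1n_{h\B}\g_1^{-1}$, so its image contains $n_x$ and $\g_1n_x\g_1^{-1}$ for all $x\bmod q$. It therefore contains
\[
n_{-a_1/c_1}\,\g_1n_x\g_1^{-1}\,n_{a_1/c_1}=\mat{1}{0}{-c_1^2x}{1}.
\]
Thus it contains all elementary matrices, and these generate $\SL_2(\Z/q\Z)$.
\end{proof}

For $g\in\G$ and any integer $q\ge1$, define
\[
\Or_g:=(0,1)\gL g=(0,1)g\gL,\qquad \gL_q:=\left\{\mat abcd\in\gL: q\mid c\right\}.
\]
Then $\Or$ is a disjoint union of finitely many of the $\gL$-orbits $\Or_g$, and
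\begin{equation}\label{eq:nobad}
f(v)\equiv1\bmod\B\qquad\text{for }v\in\Or_I.
\end{equation}

Let $(q,\B)=1$. The group $\gL_q$ is the stabilizer in $\gL$ of $(0:1)\in\PP^1(\Z/q\Z)$. By Lemma \ref{lem:onto} it has index $\psi(q):=|\PP^1(\Z/q\Z)|$, and the partition
\begin{equation}\label{eq:fibres}
\Or_g=\bigsqcup_{\g\in\gL_q\bk\gL}(0,1)\gL_q\g g
\end{equation}
has exactly one part above each point of $\PP^1(\Z/q\Z)$. As $f$ is homogeneous, the set $\{v\in\Or_g:q\mid f(v)\}$ is the union of $\rho(q)$ of these parts, where $\rho(q)$ is the number of roots of $x^2+1$ modulo $q$. The functions $\rho$, $\psi$ and $\omega:=\rho/\psi$ are multiplicative. For $p\nmid\B$ and $k\ge1$,
\begin{equation}\label{eq:omega}
\big(\rho(p^k),\ \omega(p)\big)=
\begin{cases}
\big(2,\ 2/(p+1)\big)&\text{if }p\equiv1\bmod4,\\
(0,\ 0)&\text{if }p\equiv3\bmod4.
\end{cases}
\end{equation}

\subsection{Spectral data}

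Let $Y_q:=\gL_q\bk\HH$, with measure $dz=y^{-2}dx\,dy$. All functions below are real-valued, and $\|\cdot\|_q$ and $\ip\cdot\cdot_q$ refer to $L^2(Y_q)$. Since $Y_q$ is complete, $\Delta=-y^2(\partial_x^2+\partial_y^2)$ is self-adjoint on the domain $\{\phi\in L^2:\Delta\phi\in L^2\}$; see \cite{Str83}. The group $\gL_q$ has finite index in $\G$, so it is finitely generated and has the same limit set.

\begin{theorem}[\cite{LP82,Pat76,Sul84}]\label{thm:spec}
The spectrum of $\Delta$ on $L^2(Y_q)$ below $1/4$ consists of finitely many eigenvalues of finite multiplicity. The least is $\gd(1-\gd)$. It is simple and has a strictly positive eigenfunction.
\end{theorem}

For $\sigma\in[1/2,\gd]$, let $\Pi_\sigma$ be the projection of $L^2(Y_q)$ onto the orthogonal complement of the eigenfunctions with eigenvalue less than $\sigma(1-\sigma)$. It commutes with $\Delta$, and by Theorem \ref{thm:spec},
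\begin{equation}\label{eq:rayleigh}
\ip{\Delta\phi}{\phi}_q\ge\sigma(1-\sigma)\|\phi\|_q^2
\end{equation}
for every $\phi$ in the domain of $\Delta$ with $\Pi_\sigma\phi=\phi$.

\begin{definition}\label{def:gap}
A number $\gt\in[1/2,\gd)$ is a {\bf spectral gap} for $\G$ if there is a square-free $\B_0$ with the following property. For all square-free $q$, every eigenfunction in $L^2(\G(q)\bk\HH)$ with eigenvalue less than $\gt(1-\gt)$ is invariant under $\G(q')$, where $q'=(q,\B_0)$.
\end{definition}

This is \cite[Definition 2.2]{Kon09} with eigenvalues counted with multiplicity, which is how it is applied in \cite[\S5.3]{Kon09}. Some gap always exists \cite{BGS11}, and $\gt=5/6$ is one when $\gd>5/6$ (see \cite{Gam02} and \cite[Theorem 2.3]{Kon09}). In our proofs $\gt$ is simply given. From now on we take $\B$ to be a multiple of $\B_0$.

\subsection{Combinatorial Sieve}

Let $\{a_n\}$ be a finitely supported sequence of nonnegative numbers, let $\X>0$, and let $\mathcal P$ be a set of primes. Let $P(Z)$ be the product of the primes $p\in\mathcal P$ with $p<Z$. Let $\omega$ be multiplicative, with $0\le\omega(p)<1$ on $\mathcal P$, and put
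\[
V(Z):=\prod_{p\mid P(Z)}(1-\omega(p)),\qquad r(q):=\sum_{q\mid n}a_n-\omega(q)\X.
\]

\begin{theorem}[Linear sieve]\label{thm:sieve}
Suppose that
\begin{equation}\label{eq:dim}
\frac{V(W)}{V(Z)}\le\frac{\log Z}{\log W}\left(1+\frac K{\log W}\right)\qquad\text{for all }2\le W<Z.
\end{equation}
Fix $s\in(2,3]$. If $Z$ is large enough in terms of $s$ and $K$, then
\[
\log(s-1)\,\X V(Z)-\mathcal E\ \le\sum_{(n,P(Z))=1}a_n\ \le\ 2\X V(Z)+\mathcal E,
\]
where $\mathcal E$ is the sum of $|r(q)|$ over $q\mid P(Z)$ with $q<Z^s$.
\end{theorem}

This is a weak form of \cite[Theorem 1]{Iwa80}; see also \cite[Chapters 11--12]{FI10}. The sharp constants are $2e^{C}\log(s-1)/s+o(1)$ and $2e^{C}/s+o(1)$, where $C$ is Euler's constant.

Unless stated otherwise, $\mathcal P$ is the set of primes not dividing $\B$, and $\omega$ is given by \eqref{eq:omega}. Mertens' estimate
\begin{equation}\label{eq:mertens}
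\sum_{p<Z,\ p\equiv1(4)}\frac2p=\log\log Z+\text{const}+O(1/\log Z)
\end{equation}
then gives both \eqref{eq:dim} and $V(Z)\asymp1/\log Z$.

\section{The Main Estimate}\label{sec:energy}

Fix a smooth function $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\vep\le1$, put $\chi(x):=\chi_0(x/\vep)$ and
\begin{equation}\label{eq:F}
F_q(t,z):=\sum_{\g\in\gL_\infty\bk\gL_q}\chi(t+\log\im\g z).
\end{equation}
A coset is determined by its bottom row $(c,d)$, and $\im\g z=y/|cz+d|^2$. So the sum is locally finite and defines a smooth function on $\R\times Y_q$. We write $F_q(t)$ for $F_q(t,\cdot)$, and denote $t$-derivatives by primes.

\begin{theorem}[Main Estimate]\label{thm:energy}
For all integers $q\ge1$, all $T\ge\max(q,2)$ and all $\sigma\in[1/2,\gd]$, we have $F_q(\log T)\in L^2(Y_q)$ and
\[
\|\Pi_\sigma F_q(\log T)\|_q\ll\vep^{-1}q^{1/2-\sigma}\,T^\sigma\log T.
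\]
\end{theorem}

\begin{proof}
We drop the subscript $q$.

\emph{The equation.} By the chain rule, $\Delta$ sends $\chi(t+\log y)$ to $(\chi'-\chi'')(t+\log y)$. Since $\Delta$ commutes with isometries,
\begin{equation}\label{eq:wave}
\Delta F=F'-F''.
\end{equation}

\emph{The initial data.} If $\g\in\gL_q$ is not in $\gL_\infty$, then $|c|\ge q$, so
\[
\im z\cdot\im\g z\le c^{-2}\le q^{-2}.
\]
Hence the cusp $\gL_\infty\bk\{y>1/q\}$ embeds in $Y_q$. At time $t_0:=\log q$, the derivative $F^{(j)}(t_0)$ equals $\chi^{(j)}(\log qy)$ on this cusp and vanishes elsewhere. The cusp has area $\ell q$, so
\begin{equation}\label{eq:initial}
\|F^{(j)}(t_0)\|\ll\vep^{-j}q^{1/2}\qquad(j=0,1,2).
\end{equation}
By \eqref{eq:wave} and \eqref{eq:initial}, $F(t_0)$ lies in the domain of $\Delta$. For $t$ in a bounded interval, $F(t)-F(t_0)$ is supported in a fixed compact set, namely the image of a strip $y_1\le y\le y_2$ with $y_1>0$. Thus $t\mapsto F(t)$ is a smooth curve in the domain of $\Delta$ with its graph norm. This justifies the differentiations below.

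\emph{The energy.} Put $u(t):=e^{-t/2}\,\Pi_\sigma F(t_0+t)$ and $L:=\frac14-\Delta$. Then \eqref{eq:wave} becomes $u''=Lu$. The quantity
\[
E:=\|u'\|^2-\ip{Lu}{u}
\]
has derivative $2\ip{u''-Lu}{u'}=0$. Evaluating it at $t=0$, using $Lu=u''$ and \eqref{eq:initial}, we find $|E|\ll\vep^{-2}q$.

Let $\kappa:=\sigma-\frac12$. By \eqref{eq:rayleigh} we have $\ip{Lu}{u}\le\kappa^2\|u\|^2$, and therefore
\[
\|u'\|\le|E|^{1/2}+\kappa\|u\|.
\]
Gronwall's inequality now gives, for $t\ge0$,
\[
\|u(t)\|\le\big(\|u(0)\|+t|E|^{1/2}\big)e^{\kappa t}\ll\vep^{-1}q^{1/2}(1+t)e^{\kappa t}.
\]
Multiply by $e^{t/2}$ and take $t=\log(T/q)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sums over $w_T$}

Fix $\vep_0\in(0,1]$ such that the hyperbolic disc of radius $\vep_0$ about $i$ embeds in $Y_1$. Let $\vep\le\vep_0$, and let $D$ be the disc of radius $\vep$ about $i$. Since $\gL$ is normal in $\G$, each disc $gD$ with $g\in\G$ embeds in $Y_1$, hence in every $Y_q$. By Cauchy--Schwarz, the mean value of any $\phi\in L^2(Y_q)$ over $gD$ satisfies
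\begin{equation}\label{eq:CS}
\avg_{gD}\phi\ll\vep^{-1}\|\phi\|_q.
\end{equation}

To $v=(0,1)\g\in\Or$ we attach the weight
\[
w_T(v):=\avg_{z\in D}\ \chi(\log T+\log\im\g z)\in[0,1].
\]
We have $\im\g i=1/f(v)$, and $\log\im$ is $1$-Lipschitz for the hyperbolic metric. Hence
\begin{equation}\label{eq:weight}
w_T(v)=
\begin{cases}
1&\text{if }f(v)\le e^{-3\vep}T,\\
0&\text{if }f(v)\ge T.
\end{cases}
\end{equation}
Directly from \eqref{eq:F}, for all $g\in\G$ and $q\ge1$,
\begin{equation}\label{eq:count}
\sum_{v\in(0,1)\gL_qg}w_T(v)=\avg_{gD}F_q(\log T).
\end{equation}
For $q=1$ the sum runs over $\Or_g$, and we call it $\X_g(T)$.

\begin{lemma}\label{lem:mass}
There are constants $\sigma<\gd$ and $c_g>0$ such that, for $T\ge2$,
\[
\X_g(T)=c_gT^\gd+O\big(\vep T^\gd+\vep^{-2}T^\sigma\log T\big).
\]
\end{lemma}

\begin{proof}
Let $\phi_0>0$ be the base eigenfunction on $Y_1$, of unit norm. By Theorem \ref{thm:spec}, we can choose $\sigma\in[1/2,\gd)$ so that $\gd(1-\gd)$ is the only eigenvalue on $Y_1$ below $\sigma(1-\sigma)$. With $F_1=F_1(\log T)$, we then have $F_1=\ip{F_1}{\phi_0}_1\,\phi_0+\Pi_\sigma F_1$. By \eqref{eq:count}, \eqref{eq:CS} and Theorem \ref{thm:energy},
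\[
\X_g(T)=\ip{F_1}{\phi_0}_1\big(\phi_0(gi)+O(\vep)\big)+O(\vep^{-2}T^\sigma\log T).
\]
The constant term $\Phi(y):=\int_0^\ell\phi_0(x+iy)\,dx$ solves $-y^2\Phi''=\gd(1-\gd)\Phi$, so it equals $ay^{1-\gd}+by^\gd$. As $\gd>1/2$, square-integrability of $\phi_0$ on the cusp $y>1$ forces $b=0$. Positivity then gives $a>0$. Unfolding,
\[
\ip{F_1}{\phi_0}_1=a\int_0^\infty\chi(\log Ty)\,y^{1-\gd}\,\frac{dy}{y^2}=\frac a\gd\,T^\gd\big(1+O(\vep)\big).
\]
The lemma follows, with $c_g=a\phi_0(gi)/\gd$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\vep=\vep_0$, let $q$ be square-free and prime to $\B$, and let $T\ge\max(q,2)$. Then, uniformly in $g\in\G$,
\[
\sum_{v\in(0,1)\gL_qg}w_T(v)=\frac{\X_g(T)}{\psi(q)}+O\big(q^{1/2-\gt}\,T^\gt\log T\big).
\]
\end{lemma}

\begin{proof}
Evaluate $F_q$ and $F_1$ at $t=\log T$. Let $\mathcal H\subset L^2(Y_q)$ be the subspace of $\gL$-invariant functions. For $\phi\in\mathcal H$, unfolding gives
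\[
\ip{F_q}{\phi}_q=\int_{\gL_\infty\bk\HH}\chi(\log Ty)\,\phi(z)\,dz=\ip{F_1}{\phi}_1=\frac{\ip{F_1}{\phi}_q}{\psi(q)}.
\]
So $F_1/\psi(q)$ is the point of $\mathcal H$ nearest to $F_q$.

On the other hand, $F_q-\Pi_\gt F_q$ is a sum of eigenfunctions with eigenvalues below $\gt(1-\gt)$. Since $\G(\B q)\subset\gL_q$ and $\gL\subset\G(\B_0)$, Definition \ref{def:gap} shows that it too lies in $\mathcal H$. Therefore
\[
\|F_q-F_1/\psi(q)\|_q\le\|\Pi_\gt F_q\|_q.
\]
Now apply Theorem \ref{thm:energy}, \eqref{eq:CS} and \eqref{eq:count}.
\end{proof}

\subsection{Sums over $a_n$}

Take $\vep=\vep_0$ and fix $g\in\G$. The data to be sifted are
\begin{equation}\label{eq:an}
a_n:=\sum_{v\in\Or_g,\ f(v)=n}w_T(v),\qquad \X:=\X_g(T).
\end{equation}

\begin{proposition}\label{prop:r}
If $q$ is square-free and prime to $\B$, and $T\ge\max(q,2)$, then
\[
r(q)=\sum_{q\mid n}a_n-\omega(q)\X\ll\rho(q)\,q^{1/2-\gt}\,T^\gt\log T.
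\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:level} to each of the $\rho(q)$ parts of \eqref{eq:fibres} on which $q\mid f$, noting that $\X_{\g g}=\X_g$ for $\g\in\gL$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Part (1)}\label{sec:part1}

Let $N_g(T):=|\Or_g\cap\Or(T)|$. By \eqref{eq:weight},
\begin{equation}\label{eq:sandwich}
\X_g(T)\le N_g(T)\le\X_g(e^{3\vep}T).
\end{equation}
Lemma \ref{lem:mass} with $\vep=T^{-(\gd-\sigma)/3}$ gives
\begin{equation}\label{eq:Ng}
N_g(T)=c_gT^\gd+O(T^{\gd-\eta})
\end{equation}
for any fixed $\eta<(\gd-\sigma)/3$. Summing over the finitely many distinct orbits $\Or_g$ proves part (1).

\subsection{Part (2)}

Consider the sequence \eqref{eq:an}. By \eqref{eq:sandwich} and \eqref{eq:Ng}, we have $\X\asymp T^\gd$. Put $Z:=T^\beta$. The hypothesis on $\beta$ allows us to fix $s\in(2,3]$ with
\[
s\beta\,(3/2-\gt)<\gd-\gt.
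\]
In particular $Z^s\le T$. Since $\rho(q)$ is at most the number of divisors of $q$, Proposition \ref{prop:r} gives
\[
\mathcal E\ll Z^{s(3/2-\gt)}\,T^\gt\log^2T=o(T^\gd/\log T).
\]
By Theorem \ref{thm:sieve}, for each $g$,
\begin{equation}\label{eq:sieved}
\sum_{(n,P(Z))=1}a_n\asymp T^\gd/\log T.
\end{equation}

Take $g=I$. By \eqref{eq:nobad} and \eqref{eq:weight}, every $v$ contributing to \eqref{eq:sieved} is counted by $S(T,\beta)$, and its weight is at most $1$. This proves the lower bound in \eqref{eq:sifted}.

The estimate \eqref{eq:sieved} holds equally with $w_{e^3T}$ in place of $w_T$ and the same $Z$. This weight equals $1$ on $\Or(T)$, so summing over the orbits $\Or_g$ proves the upper bound in \eqref{eq:sifted}.

Finally, $|\Or(T,1)|\le S(T,\beta)+|\Or(T^\beta)|\ll T^\gd/\log T$. For \eqref{eq:lower}, take $\beta=1/(\lfloor R\rfloor+1)$. A positive integer less than $T$ with no prime factor below $T^\beta$ has at most $\lfloor R\rfloor$ prime factors, so $|\Or(T,R)|\ge S(T,\beta)$. \qed

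\appendix

\section{Proof of Theorem \ref{thm:loglog}}\label{app}

Write $\nu:=\gd-\gt$, so that $0<\nu\le\gd-\frac12\le\frac12$. Fix $\beta,\tau>0$ with
\begin{equation}\label{eq:admissible}
\tfrac52\beta+\tau<\nu,
\end{equation}
and put $Z:=T^\beta$. We claim that the sequence \eqref{eq:an} satisfies
\begin{equation}\label{eq:Sm}
\sum_{(n,P(Z))=m}a_n\asymp\frac{\rho(m)}{\varphi(m)}\cdot\frac{T^\gd}{\log T},
\end{equation}
uniformly for $m\mid P(Z)$ with $m\le T^\tau$. Here $\varphi$ is Euler's function.

If $\rho(m)=0$, both sides vanish. Otherwise apply Theorem \ref{thm:sieve}, with $s=5/2$, to the terms $a_n$ with $m\mid n$. We sift by the primes not dividing $m\B$, and use $\omega(m)\X$ in place of $\X$. Condition \eqref{eq:dim} holds with the same $K$. By \eqref{eq:omega}, the main term is
\[
\X V(Z)\prod_{p\mid m}\frac{\omega(p)}{1-\omega(p)}=\X V(Z)\frac{\rho(m)}{\varphi(m)}\gg\frac{\rho(m)\,T^{\gd-\tau}}{\log T}.
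\]
The remainders are the $r(mq)$ with $q<Z^{5/2}$, and here $mq\le T$. By Proposition \ref{prop:r}, they total $O(\rho(m)Z^{5/2}T^\gt\log^2T)$, which is negligible by \eqref{eq:admissible}. This proves \eqref{eq:Sm}. As before, it also holds with $w_{e^3T}$ in place of $w_T$.

\subsection*{The upper bound}

Choose $\beta$ so small that \eqref{eq:admissible} holds with $\tau=R\beta$. For $v\in\Or(T,R)$, let $m:=(f(v),P(Z))$; then $m<T^\tau$. If $m$ has $\lfloor R\rfloor$ prime factors, then $f(v)=m$, and there are only $O(T^{\tau\gd})$ such $v$. Otherwise $m$ has at most $R-1$ prime factors. The sum of $\rho(m)/\varphi(m)$ over such $m$ is at most
\[
\Big(1+\sum_{p<Z}\frac2{p-1}\Big)^{R-1}\ll(\log\log T)^{R-1}.
\]
Summing \eqref{eq:Sm}, with the weight $w_{e^3T}$, over these $m$ and over the orbits $\Or_g$ gives the upper bound.

\subsection*{The lower bound}

Take $g=I$, $\beta=\nu/3$ and $\tau=\nu/12$. Let
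\[
k:=\left\lfloor\frac1{\gd-1/2}\right\rfloor+1\le\frac1\nu+1,\qquad \xi:=k\left(\gd-\tfrac12\right)-1>0.
\]
Consider the primes
\begin{equation}\label{eq:range}
p\equiv1\bmod4,\qquad(\log T)^{3/\xi}<p\le T^\tau.
\end{equation}
For large $T$, they satisfy $p\mid P(Z)$ and $p^k\le T$.

Theorem \ref{thm:energy} does not require $q$ to be square-free. Apply it with $q=p^k$ and $\sigma=\gd$, noting that $\Pi_\gd$ is the identity. Two parts of \eqref{eq:fibres} have $p^k\mid f$, so \eqref{eq:CS} and \eqref{eq:count} give
\[
\sum_{p^k\mid n}a_n\ll p^{-1-\xi}\,T^\gd\log T\le\frac{T^\gd}{p\log^2T}.
\]
Subtracting this from \eqref{eq:Sm} with $m=p$, we obtain
\[
\sum_{(n,P(Z))=p,\ p^k\nmid n}a_n\gg\frac{T^\gd}{p\log T}.
\]
Each $n$ contributing here is less than $T$, and is prime to $\B$ by \eqref{eq:nobad}. So it has at most
\[
(k-1)+\frac1\beta\le\frac4\nu<R
\]
prime factors. Distinct $p$ give disjoint sets of $n$, and by \eqref{eq:mertens} the sum of $1/p$ over \eqref{eq:range} is $\gg\log\log T$. Since $w_T\le1$, the lower bound follows. \qed

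\end{document}
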